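\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the convergence rate for operator estimation from scattered impulse responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bigot, Escande and Weiss bounded the risk of a smoothing estimator of an integral operator, built from noisy impulse responses at scattered locations. We give a short, self-contained proof of their theorem, with the same dependence on all parameters. One local inequality, deduced from the Sobolev and Poincar\'e inequalities on a ball, controls both the bias and the variance. No eigenvalue estimate or result of scattered data approximation is needed. We also include a short proof of the minimax lower bound.
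\end{abstract}

\noindent\emph{Keywords:} Integral operator, scattered data, smoothing spline, convergence rate, minimax.

\medskip
\noindent\emph{AMS classifications:} 41A15, 41A25, 47A58, 62G08.

\section{Introduction}\label{sec:intro}

Consider an integral operator on $L^2(\R^d)$,
\begin{equation}
Hu(x)=\int_{\R^d}K(x,y)u(y)\,dy,
\end{equation}
whose responses to $n$ point sources are measured with noise. This is the situation in imaging when a space varying blur is calibrated from a few point spread functions. Bigot, Escande and Weiss \cite{BEW} estimate $H$ by expanding the responses in an orthonormal basis and smoothing each coefficient as a function of the source location. Their main theorem bounds the Hilbert--Schmidt risk of this estimator.

The difficulty lies in the scalar smoothing problem, for which several approaches exist. The proof in \cite{BEW} handles the bias with the sampling inequality of Arcang\'eli, L\'opez de Silanes and Torrens \cite{ALT}, which descends from \cite{Duchon,NWW}. It reduces the variance to two traces, and bounds them through Weyl's monotonicity theorem and the eigenvalue estimates of Utreras \cite{Utreras} for thin-plate splines. A second approach replaces eigenvalues by entropy bounds and empirical processes, for sub-Gaussian noise \cite{vdG,TWW}. The shortest approach we know of is that of Tuo and Zou \cite{TZ}, who study kernel ridge regression with a full Sobolev norm on a convex domain. They bound the variance at each point by combining a sampling inequality with a Gagliardo--Nirenberg inequality.

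All three approaches rest on a sampling inequality, which is a substantial theorem on a Lipschitz domain, and on a further tool for the variance. The purpose of this note is to dispense with both. The proof has two steps.
\begin{itemize}
\item The value of a Sobolev function at a point is bounded by its samples and its highest derivatives in a ball around that point (Lemma~\ref{lem:local}). The radius is the smoothing bandwidth rather than the spacing of the samples.
\item Integrating this inequality over the point gives the bias. Keeping the point fixed gives the variance (Lemma~\ref{lem:scalar}).
\end{itemize}

Some of the ideas are borrowed. Bounding the variance through the norm of point evaluation is done in \cite{TZ}, and is related to the variational description of leverage scores in \cite{PBV}. The energy estimate for the bias is classical for splines. Our proof of the local inequality uses the fact that a function stays large near its maximum. This is the norming set argument that \cite{JSW,NWW} apply to polynomials. Our contribution is to apply it directly to the Sobolev function, at a radius where many samples can be averaged, so that one elementary estimate yields the whole theorem.

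Section~\ref{sec:setting} recalls the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them.

\section{Problem setting}\label{sec:setting}

The setting is that of \cite{BEW}. We fix a bounded connected open set $\Omega\subset\R^d$ with Lipschitz boundary, an integer $s>d/2$ and a real number $r>d/2$. Functions in $H^s_{\rm loc}(\R^d)$ are identified with their continuous representatives. We write $\BB(a,t)$ for the open ball of center $a$ and radius $t$, and
\[
|v|_{s,U}^2=\sum_{|\gamma|=s}\frac{s!}{\gamma!}\|\partial^\gamma v\|_{L^2(U)}^2,\qquad |v|_s=|v|_{s,\R^d}
\]
for the Beppo-Levi semi-norm. The constants in $\lesssim$ and $\asymp$ may depend on $d,r,s,\Omega$ and on the fixed constants $A_1,A_2,B,c_w,c_1,\kappa,L$ introduced below. They never depend on $H$, $n$, $N$, $\sigma$, $\alpha$ or the sampling locations.

\subsection{The sampling model}

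The space varying impulse response (SVIR) of $H$ is $S(x,y)=K(x+y,y)$. Given an orthonormal basis $(\phi_k)_{k\ge1}$ of $L^2(\R^d)$, put $f_k(y)=\langle S(\cdot,y),\phi_k\rangle$. The data are
\begin{equation}\label{eq:model}
F_i^\epsilon[k]=f_k(y_i)+\epsilon_i[k],\qquad 1\le i\le n,\quad 1\le k\le N,
\end{equation}
where $Y=\{y_1,\dots,y_n\}\subset\Omega$, $n\ge2$, and the errors are independent and centered, with variance $\sigma^2>0$. The loss of an estimator $\hat H$ with SVIR $\hat S$ is
\[
\|\hat H-H\|_{HS}^2=\|\hat S-S\|_{L^2(\R^d\times\Omega)}^2 .
\]

\begin{definition}[Quasi-uniformity]
Let $h_Y=\sup_{y\in\Omega}\min_i|y-y_i|$ and $q_Y=\frac12\min_{i\ne j}|y_i-y_j|$. The set $Y$ is quasi-uniform, with constant $B$, if $q_Y\le h_Y\le Bq_Y$.
\end{definition}

The $n$ balls $\BB(y_i,q_Y)$ are disjoint and lie in a ball of radius $2\diam\Omega$. Comparing volumes, a quasi-uniform set satisfies
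\begin{equation}\label{eq:fill}
h_Y\le 2B\,(\diam\Omega)\,n^{-1/d}.
\end{equation}

\subsection{Regularity of the operator}

Fix weights $w[k]\ge c_w(1+k^2)^{r/d}$, with $c_w>0$.

\begin{definition}
The ball $\mathcal E^{r,s}(A_1,A_2)$ consists of the operators whose SVIR satisfies
\begin{equation}\label{eq:ball}
\int_{\R^d}\|S(x,\cdot)\|_{H^s(\R^d)}^2\,dx\le A_1,\qquad
\sum_{k\ge1}w[k]\,\|f_k\|_{L^2(\R^d)}^2\le A_2 .
\end{equation}
\end{definition}

By Fubini's theorem, $\partial^\gamma f_k(y)=\langle\partial_y^\gamma S(\cdot,y),\phi_k\rangle$ weakly for $|\gamma|\le s$. Parseval's identity then turns the first condition into
\begin{equation}\label{eq:rows}
\sum_{k\ge1}\|f_k\|_{H^s(\R^d)}^2\le A_1 .
\end{equation}
In particular, the point values in \eqref{eq:model} make sense.

\section{Main results}\label{sec:main}

\subsection{The estimator}

For $\mu>0$ and $\alpha\in[0,1)$, define the penalties
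\begin{equation}
P_k(v)=\lambda|v|_s^2+\alpha\mu\,w[k]\,\|v\|_{L^2(\R^d)}^2,\qquad \lambda=(1-\alpha)\mu,
\end{equation}
the last term being absent when $\alpha=0$. The criterion of \cite{BEW} is the sum over $k\le N$ of
\begin{equation}\label{eq:crit}
\frac1n\sum_{i=1}^n\big(F_i^\epsilon[k]-v(y_i)\big)^2+P_k(v),
\end{equation}
with one unknown function $v$ for each $k$. Let $\hat f_k$ minimize \eqref{eq:crit} among the $v\in H^s_{\rm loc}(\R^d)$ with $P_k(v)<\infty$. The estimator $\hat H$ has SVIR $\hat S(x,y)=\sum_{k\le N}\hat f_k(y)\phi_k(x)$.

\subsection{Convergence rates}

The first result is \cite[Theorem 3.1]{BEW}, with its range of validity written out.

\begin{theorem}\label{thm:main}
There is a number $n_0$, depending only on $\Omega$, $s$ and $B$, for which the following holds. Let $Y$ be quasi-uniform, fix $\kappa>0$ and $L\ge1$, and set
\begin{equation}\label{eq:mu}
\mu=\kappa\,(N\sigma^2n^{-1})^{\frac{2s}{2s+d}}(1-\alpha)^{-\frac{d}{2s+d}} .
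\end{equation}
Suppose that one of the following conditions is met:
\begin{itemize}
\item[(a)] $n\ge n_0$, \ $\mu\ge L^{-1}n^{-2s/d}$ \ and \ $(1-\alpha)\mu\le L$;
\item[(b)] $\alpha\mu\ge L^{-1}$.
\end{itemize}
Then $\hat H$ is uniquely defined and, uniformly over $H\in\mathcal E^{r,s}(A_1,A_2)$,
\begin{equation}\label{eq:main}
\E\|\hat H-H\|_{HS}^2\lesssim N^{-\frac{2r}{d}}+(N\sigma^2n^{-1})^{\frac{2s}{2s+d}}(1-\alpha)^{-\frac{2s+2d}{2s+d}} .
\end{equation}
\end{theorem}

\begin{remark}[The range of parameters]\label{rem:range}
The statement in \cite{BEW} lists no range, but its proof operates under (a). Lemma 5.2 there assumes $n\mu^{d/2s}\ge1$, the sampling inequality requires a small fill distance, and the trace estimate requires $(1-\alpha)\mu\lesssim1$. Some restriction is unavoidable, as Remark~\ref{rem:necessary} shows.

Case (b) is an addition. With it, \eqref{eq:main} holds for \emph{all} $n\ge2$ and $N\ge1$ once $\sigma$ and $\alpha$ are bounded away from zero. Indeed, \eqref{eq:mu} then gives $\mu\ge cn^{-2s/d}$ for some $c>0$. Either $n\ge n_0$ and $(1-\alpha)\mu\le1$, which is case (a), or $\mu\ge\min(1,cn_0^{-2s/d})$, which is case (b).
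\end{remark}

Optimizing over $N$ gives the rate of \cite[Corollary 3.1]{BEW}. Define $q$ by $1/q=1/r+1/s$.

\begin{corollary}\label{cor:main}
Let $R=\big(\sigma^2n^{-1}(1-\alpha)^{-(1+d/s)}\big)^{\frac{2q}{2q+d}}$. Under the hypotheses of Theorem~\ref{thm:main}, the choice $N\asymp R^{-d/2r}$ yields $\E\|\hat H-H\|_{HS}^2\lesssim R$.
\end{corollary}

For fixed $\alpha$ this rate is optimal, by the next result, which is \cite[Theorem 3.2]{BEW}. It is independent of Theorem~\ref{thm:main} and needs no quasi-uniformity.

\begin{theorem}\label{thm:minimax}
Let $\Omega=(0,1)^d$, let $w[k]\le c_1(1+k^2)^{r/d}$, and let the noise be Gaussian with $\sigma^2n^{-1}\le L$. For any $Y$ and any $N$,
\begin{equation}
\inf_{\tilde H}\ \sup_{H\in\mathcal E^{r,s}(A_1,A_2)}\E\|\tilde H-H\|_{HS}^2\gtrsim(\sigma^2n^{-1})^{\frac{2q}{2q+d}},
\end{equation}
where $\tilde H$ ranges over all estimators based on \eqref{eq:model}.
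\end{theorem}

The bound on $\sigma^2n^{-1}$, implicit in \cite{BEW}, is needed because $\tilde H=0$ has risk at most $A_1$.

\section{Proofs of the main results}\label{sec:proofs}

We use two textbook facts. First, for balls $U'\subset U$ and $u\in H^s(U)$,
\begin{equation}\label{eq:SP}
\sup_U|u|+\sup_{x\ne x'\in U}\frac{|u(x)-u(x')|}{|x-x'|^{1/4}}
\le C\|u\|_{H^s(U)}\le C'\big(\|u\|_{L^2(U')}+|u|_{s,U}\big),
\end{equation}
with constants depending on $U,U'$ and $s$. The left inequality is the Sobolev embedding \cite[Theorem 4.12]{AF}, which applies since $s-d/2\ge1/2$. The right one is Poincar\'e's inequality. (If it failed, Rellich's theorem would produce a nonzero polynomial vanishing on $U'$.)

Second, a bounded Lipschitz domain satisfies an interior cone condition \cite[Chapter 4]{AF}. Hence there is $\theta\in(0,1]$ such that, for every $y\in\Omega$ and $t\in(0,1]$, some point $a$ satisfies
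\begin{equation}\label{eq:cone}
|a-y|<t\quad\text{and}\quad\BB(a,\theta t)\subset\Omega .
\end{equation}

For $z,z'\in\R^n$ we write $\langle z,z'\rangle_n=\frac1n\sum_iz_iz_i'$ and $\|z\|_n^2=\langle z,z\rangle_n$. In this notation a function stands for its vector of values on $Y$.

\subsection{Risk decomposition and discretization error}

By Parseval's identity,
\begin{equation}\label{eq:split}
\E\|\hat H-H\|_{HS}^2=\sum_{k>N}\|f_k\|_{L^2(\Omega)}^2+\sum_{k\le N}\E\|\hat f_k-f_k\|_{L^2(\Omega)}^2 .
\end{equation}
Since $w[k]\ge c_wN^{2r/d}$ for $k>N$, condition \eqref{eq:ball} bounds the first sum by $A_2c_w^{-1}N^{-2r/d}$. The second sum is the estimation error.

\subsection{Estimation error}

We start with the local inequality.

\begin{lemma}\label{lem:local}
There is a constant $C_0$, depending only on $\Omega$, $s$ and $B$, such that the following holds for quasi-uniform $Y$. If $C_0n^{-1/d}\le t\le1$, $v\in H^s_{\rm loc}(\R^d)$ and $y\in\Omega$, then
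\begin{equation}\label{eq:local}
v(y)^2\lesssim t^{-d}\Big(\frac1n\sum_{y_i\in\BB(y,2t)}v(y_i)^2+t^{2s}|v|_{s,\BB(y,2t)}^2\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:global}
\|v\|_{L^2(\Omega)}^2+t^d\sup_\Omega v^2\lesssim\|v\|_n^2+t^{2s}|v|_s^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $a$ as in \eqref{eq:cone} and set $u(x)=v(a+tx)$ on $U=\BB(0,1)$. Let
\[
D=|u|_{s,U}=t^{s-d/2}|v|_{s,\BB(a,t)},\qquad m=\max_{|x|\le\theta/2}|u(x)|=|u(x_0)|,\quad |x_0|\le\theta/2 .
\]
By \eqref{eq:SP} with $U'=\BB(0,\theta/2)$, both $\sup_U|u|$ and the H\"older constant of $u$ are at most $C_1(m+D)$, where $C_1$ depends only on $d$, $s$ and $\theta$. Put $\delta=\min\big(\theta/2,(2C_1)^{-4}\big)$. For $|x-x_0|<\delta$, the H\"older bound gives $m\le|u(x)|+\frac12(m+D)$, that is, $m+D\le2(|u(x)|+D)$. Since $|v(y)|\le\sup_U|u|$, we obtain
\begin{equation}\label{eq:onepoint}
|v(y)|\le2C_1\big(|v(z)|+D\big)\quad\text{for every }z\in W:=\BB(a+tx_0,\delta t).
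\end{equation}
Note that $W\subset\BB(a,\theta t)\subset\Omega$ and $W\subset\BB(a,t)\subset\BB(y,2t)$.

We now count the samples in $W$. Set $C_0=4B(\diam\Omega)/\delta$, so that $h_Y\le\frac\delta2C_0n^{-1/d}\le\delta t/2$ by \eqref{eq:fill}. Every point of $\BB(a+tx_0,\delta t/2)$ is within $h_Y$ of some $y_i$, and this $y_i$ lies in $W$. Comparing volumes,
\[
\#(Y\cap W)\ge\Big(\frac{\delta t}{2h_Y}\Big)^d\ge C_0^{-d}\,nt^d .
\]
Squaring \eqref{eq:onepoint} and averaging over $z\in Y\cap W$ gives \eqref{eq:local}.

The bound on the supremum in \eqref{eq:global} is immediate. For the $L^2$ bound, integrate \eqref{eq:local} over $y\in\Omega$: a given point belongs to $\BB(y,2t)$ for a set of $y$ of measure at most $2^d|U|\,t^d$.
\end{proof}

The next lemma converts such bounds into a risk bound. We fix $k$ and set
\[
Q_k(v)=\|v\|_n^2+P_k(v),\qquad V=\{v\in H^s_{\rm loc}(\R^d):P_k(v)<\infty\}.
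\]

\begin{lemma}\label{lem:scalar}
Suppose that, for all $v\in V$,
\begin{equation}\label{eq:coercive}
\|v\|_{L^2(\Omega)}^2\le M_2\,Q_k(v)\quad\text{and}\quad\sup_\Omega v^2\le M_\infty\,Q_k(v).
\end{equation}
Then \eqref{eq:crit} has a unique minimizer $\hat f_k$, and
\begin{equation}
\E\|\hat f_k-f_k\|_{L^2(\Omega)}^2\le M_2\,P_k(f_k)+|\Omega|\,M_\infty\,\sigma^2n^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$, and write $P(\cdot,\cdot)$ and $Q(\cdot,\cdot)$ for the associated bilinear forms. By \eqref{eq:coercive} and \eqref{eq:SP}, $Q^{1/2}$ controls the $H^s$ norm on every ball. So a $Q$-Cauchy sequence converges in $H^s_{\rm loc}$, the functions whose norms appear in $P$ converge in $L^2(\R^d)$, and $(V,Q)$ is a Hilbert space. By the Riesz representation theorem, for each $z\in\R^n$ the functional $\|z-v\|_n^2+P(v)=Q(v)-2\langle z,v\rangle_n+\|z\|_n^2$ has a unique minimizer $Tz$. It is linear in $z$ and satisfies
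\begin{equation}\label{eq:normal}
Q(Tz,v)=\langle z,v\rangle_n\quad\text{for all }v\in V .
\end{equation}
Thus $\hat f-f=T\epsilon-b$, where $\epsilon=(\epsilon_i[k])_{i\le n}$ and $b=f-T(f|_Y)$. As the noise is centered, the risk equals $\|b\|_{L^2(\Omega)}^2+\int_\Omega\E\,(T\epsilon)(y)^2\,dy$.

\smallskip
\noindent\textbf{The bias.} By \eqref{eq:normal}, $Q(b)=P(f,b)\le P(f)^{1/2}Q(b)^{1/2}$. Hence $Q(b)\le P(f)$, and $\|b\|_{L^2(\Omega)}^2\le M_2P(f)$.

\smallskip
\noindent\textbf{The variance.} By \eqref{eq:normal}, $Q(Tz)=\langle z,Tz\rangle_n\le\|z\|_nQ(Tz)^{1/2}$, so $Q(Tz)\le\|z\|_n^2$. Fix $y\in\Omega$ and write $(Tz)(y)=\sum_i\ell_iz_i$. Then
\[
\Big(\sum_i\ell_iz_i\Big)^2\le M_\infty Q(Tz)\le\frac{M_\infty}{n}\sum_iz_i^2\quad\text{for all }z\in\R^n .
\]
Taking $z=\ell$ gives $\sum_i\ell_i^2\le M_\infty/n$. Therefore $\E\,(T\epsilon)(y)^2=\sigma^2\sum_i\ell_i^2\le M_\infty\sigma^2/n$.
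\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_0=C_0^d$. We claim that \eqref{eq:coercive} holds for every $k$, with
\begin{equation}\label{eq:M}
M_2\lesssim(1-\alpha)^{-1},\qquad M_\infty\lesssim(1-\alpha)^{-1}\lambda^{-d/2s}.
\end{equation}

In case (a), we have $C_0n^{-1/d}\le1$. Let $t$ be the point of $[C_0n^{-1/d},1]$ nearest to $\lambda^{1/2s}$. Then $t\gtrsim\lambda^{1/2s}$ because $\lambda\le L$, and $t^{2s}\lesssim\lambda+n^{-2s/d}\lesssim\mu=\lambda/(1-\alpha)$. So the right-hand side of \eqref{eq:global} is $\lesssim(1-\alpha)^{-1}Q_k(v)$, and \eqref{eq:M} follows.

In case (b), we have $\|v\|_{L^2(\R^d)}^2+\lambda|v|_s^2\lesssim Q_k(v)$, so $M_2\lesssim1$. Applying \eqref{eq:SP} to $v(y+\lambda^{1/2s}\,\cdot)$ with $U'=U=\BB(0,1)$ gives $v(y)^2\lesssim\lambda^{-d/2s}Q_k(v)$. This proves the claim.

By \eqref{eq:ball} and \eqref{eq:rows}, $\sum_kP_k(f_k)\le\mu\,(s!\,A_1+A_2)$. Inserting Lemma~\ref{lem:scalar} in \eqref{eq:split}, we get
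\[
\E\|\hat H-H\|_{HS}^2\lesssim N^{-2r/d}+(1-\alpha)^{-1}\big(\mu+N\sigma^2n^{-1}\lambda^{-d/2s}\big).
\]
The choice \eqref{eq:mu} makes $N\sigma^2n^{-1}\lambda^{-d/2s}\asymp\mu$. Finally, $(1-\alpha)^{-1}\mu$ is $\kappa$ times the last term of \eqref{eq:main}.
\end{proof}

\begin{remark}
If $\lambda\gtrsim n^{-2s/d}$ in case (a), and always in case (b), the factor $(1-\alpha)^{-1}$ in \eqref{eq:M} is not needed. The power of $1-\alpha$ in \eqref{eq:main} then improves to $-d/(2s+d)$.
\end{remark}

\begin{remark}\label{rem:necessary}
Inequality \eqref{eq:main} cannot hold for all values of the parameters. Fix $Y$ and $\alpha$, and take a small nonzero $g\in C_c^\infty(\Omega\setminus Y)$. The SVIRs $0$ and $\phi_1(x)g(y)$ generate the same data, so one of the two risks is at least $\|g\|_{L^2}^2/4$. Yet the right-hand side of \eqref{eq:main} tends to $0$ when $N\to\infty$ and $N\sigma^2\to0$. Hence $\mu$ cannot be arbitrarily small.

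When $\alpha=0$, the other two conditions in (a) are needed too. For small $n$, a nonzero polynomial of degree less than $s$ may vanish on $Y$, and the minimizer is then not unique. Moreover, $T$ reproduces constants, so $\sum_i\ell_i=1$ and $\sum_i\ell_i^2\ge1/n$. The risk is thus at least $|\Omega|N\sigma^2n^{-1}$, which contradicts \eqref{eq:main} as $N\sigma^2n^{-1}\to\infty$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first term of \eqref{eq:main} is $\asymp R$. Since $\sigma^2n^{-1}(1-\alpha)^{-(1+d/s)}=R^{1+d/2r+d/2s}$, the second term equals $\big(NR^{1+d/2r+d/2s}\big)^{\frac{2s}{2s+d}}\asymp R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
As in \cite{BEW} we use Assouad's method, but with the usual disjoint bumps \cite[Chapter 2]{Tsybakov} in place of wavelets. Put
\[
\eta=(\sigma^2n^{-1})^{\frac{q}{2q+d}},\qquad m=\lceil\eta^{-1/s}\rceil,\qquad J=\lceil\eta^{-d/r}\rceil,\qquad\rho^2=\frac{c\,\eta^2}{Jm^d},
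\]
where $c>0$ is a small constant. Then $\rho^2\le c\,\eta^{2+d/q}=c\,\sigma^2n^{-1}$. Fix $\psi\in C_c^\infty((0,1)^d)$ with $\|\psi\|_{L^2}=1$. The functions $\psi_j(y)=m^{d/2}\psi(my-j)$, $j\in\{0,\dots,m-1\}^d$, are orthonormal and supported in disjoint cubes. For signs $\omega_{kj}=\pm1$, let
\[
S_\omega(x,y)=\rho\sum_{k\le J}\sum_j\omega_{kj}\,\phi_k(x)\psi_j(y).
\]
The two quantities in \eqref{eq:ball} are $\lesssim c\,\eta^2m^{2s}$ and $\lesssim c\,\eta^2J^{2r/d}$. Both are $\lesssim c$ because $\eta\lesssim1$. So for small $c$, all these operators lie in $\mathcal E^{r,s}(A_1,A_2)$.

At least half of the cubes contain at most $2n/m^d$ samples. For such a cube $j$, flipping $\omega_{kj}$ moves the mean of the data by a vector of squared length at most
\[
4\rho^2\sum_i\psi_j(y_i)^2\le8\rho^2n\|\psi\|_\infty^2\le\sigma^2,
\]
again for small $c$. The two Gaussian laws are then within $(2\pi)^{-1/2}<1/2$ in total variation, so their densities satisfy $\int\min(p_+,p_-)\ge1/2$. Any statistic $\xi$ therefore obeys
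\[
\int(\xi-\rho)^2p_++\int(\xi+\rho)^2p_-\ge2\rho^2\int\min(p_+,p_-)\ge\rho^2 .
\]
Apply this to $\xi=\langle\tilde S,\phi_k\otimes\psi_j\rangle$, where $\tilde S$ is the SVIR of $\tilde H$. By Bessel's inequality, the risk averaged over all $\omega$ is at least $\frac12Jm^d\cdot\frac12\rho^2=c\,\eta^2/4$.
\end{proof}

\end{document}
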